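\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}

\title[A nonresonant wave equation with no periodic solution]{Nonexistence of forced vibrations for a nonresonant semilinear wave equation}
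\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time-periodic solutions of $u_{tt}-u_{xx}+g(u)=f(x,t)$ on an interval, where $g$ is asymptotically linear and nonresonant. If $g$ is monotone, there is a weak solution for every $f\in L^2$. Without monotonicity, Willem (1981) and Hofer (1982) proved solvability for a dense set of $f$. We show that their conclusion does not extend to all $f$. For every nonresonant slope $\tau$ we construct a smooth $g$, equal to $\tau u$ outside a compact set, and a bounded $f$, for which there is no weak solution. The derivative of $g$ can be kept arbitrarily close to having one sign.
\end{abstract}
\maketitle

\section{Introduction}

Consider the forced vibrations of a string,
\be{main}
\begin{gathered}
u_{tt}-u_{xx}+g(u)=f(x,t),\qquad 0<x<\pi,\quad t\in\R,\\
u(0,t)=u(\pi,t)=0,\qquad u(x,t+2\pi)=u(x,t).
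\end{gathered}
\ee
We assume that $g(u)-\tau u$ is bounded and Lipschitz, and that the linear problem with $g(u)=\tau u$ is uniquely solvable.

The question is whether \eqref{main} has a solution for every $f$. For an elliptic equation on a bounded domain, the Schauder theorem would give one at once. Here the wave operator has an infinite dimensional kernel, and there is no compactness. We show that the answer is negative.

For monotone $g$ the answer is positive. This belongs to the theory developed by Rabinowitz \cite{R}, Brezis and Nirenberg \cite{BN1,BN2} and Mawhin \cite{M}; see the survey \cite{B}. Without monotonicity, Willem \cite{W} and Hofer \cite{H} proved that the set of $f$ for which \eqref{main} has a weak solution is dense in $L^2$. To our knowledge, it has remained open since then whether this set is all of $L^2$; see \cite{rev} for a review, and also the introduction of \cite{BB}.

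The later existence results require more of $f$. Coron \cite{C} imposes a symmetry which removes the kernel. Castro and his collaborators treat forces with a large component of a special form, or with controlled behavior on characteristics \cite{CU,CP,CCD,CCDS}. In the negative direction, Caicedo and Castro \cite{CC} found a doubly periodic nonresonant problem with smooth data and no \emph{continuous} solution. That leaves room for weak solutions with jumps across characteristics, and those are the solutions we have to exclude.

The main idea is to make the equation select a wave of fixed amplitude whose frequency depends on the solution itself, in such a way that no finite frequency is consistent. A fast wave is almost invisible to integrals against slowly varying functions, while its square has a zeroth harmonic of full size. This effect is called rectification in nonlinear optics, and such waves are used to probe a nonlinearity in \cite{SS}. The conflict between a vanishing weak limit and a prescribed mean square is that of the Bolza--Young example \cite{Y}. In that example one excludes minimizers only, while we must exclude all critical points.

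\smallskip
\textbf{Setup and main results.}
Let $\T=\R/2\pi\mathbb Z$ and $\Omega=(0,\pi)\times\T$. Let $L$ be the self-adjoint realization of $\partial_t^2-\partial_x^2$ in $L^2(\Omega)$ with Dirichlet conditions. Its spectrum is $\sigma(L)=\{k^2-j^2;\ k\ge1,\ j\ge0\}$. A \emph{weak solution} of \eqref{main} is a function $u\in L^2(\Omega)$ with
\[
\int_\Omega \big(u(\phi_{tt}-\phi_{xx})+(g(u)-f)\phi\big)\d x\d t=0
\]
for all $\phi\in C^\infty(\bar\Omega)$ vanishing at $x=0,\pi$. Equivalently, $u$ is in the domain of $L$ and $Lu+g(u)=f$. All functions are real-valued.

\begin{theorem}\label{thm}
Let $-\tau\notin\sigma(L)$ and $\epsilon_0>0$. Then there are $g_0\in C_0^\infty(\R)$ and $f\in L^\infty(\Omega)$ such that, with $g(u)=\tau u+g_0(u)$,

(a) problem \eqref{main} has no weak solution;

(b) $\sgn(\tau)\,g'\ge-\epsilon_0$ on $\R$.
\end{theorem}

By (a), the dense range in the theorem of Willem and Hofer need not be closed, whichever spectral gap contains $-\tau$. By (b), the hypothesis $g'\ge0$ of the monotone theory cannot be weakened to $g'\ge-\epsilon_0$ for any $\epsilon_0>0$.

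The paper is organized in the following way. In section~\ref{sec_red} we reduce the theorem to a model problem on a characteristic rectangle, where the nonlinearity may depend on the point. Section~\ref{sec_lin} describes the mechanism and treats the linear part of the model. The nonlinearity is defined in section~\ref{sec_def}, and nonexistence is proved in section~\ref{sec_non}. Section~\ref{sec_rem} contains some remarks. A deformation of linear potentials, needed for the reduction, is in the appendix.

\section{Reduction to a characteristic rectangle}\label{sec_red}

\subsection{The linear problem}
The coordinates $\alpha=t+x$, $\beta=t-x$ identify $\Omega$ with $\T^2$ minus the diagonal, and $\partial_t^2-\partial_x^2=4\partial_\alpha\partial_\beta$. We use three classical facts, see \cite{Lo,BCN} or \cite[\S2]{BB}. The kernel of $L$ consists of the functions $p(\alpha)-p(\beta)$ with $p\in L^2(\T)$. The range of $L$ is its orthogonal complement, i.e., the set of $F\in L^2$ with
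\be{orth}
\int F(\zeta,\beta)\d\beta=\int F(\alpha,\zeta)\d\alpha\quad\text{for a.e. }\zeta\in\T.
\ee
Finally, $L^{-1}$ maps the range continuously into $C^{1/2}(\bar\Omega)$.

These facts hold for $-L$ as well. Changing the signs of $L$, $g$ and $f$ if necessary, we assume $\tau>0$. A \emph{step function} is a function which is constant on the cells of a finite rectangular grid in characteristic coordinates. Paths of step functions are taken on a fixed grid.

\begin{lemma}\label{lem_apr}
Let $U$ be a step function with $\bar U(\zeta):=\int U(\zeta,\beta)\d\beta+\int U(\alpha,\zeta)\d\alpha>0$. If $v\in L^2$ and $(L+U)v=F\in L^\infty$, then $v$ is bounded and
\[
\dist_{L^\infty}\big(v,\ker(L+U)\big)\le C\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
Write $v=p(\alpha)-p(\beta)+w$, with $\int p=0$ and $w=L^{-1}(F-Uv)$. Condition \eqref{orth} for $F-Uv$ reads
\[
\bar U(\zeta)p(\zeta)=\int U(\zeta,\beta)\big(p(\beta)-w\big)\d\beta+\int U(\alpha,\zeta)\big(p(\alpha)+w\big)\d\alpha+O(\|F\|_\infty).
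\]
Hence $v=\mathcal Kv+O(\|F\|_\infty)$ with a compact operator $\mathcal K:L^2\to L^\infty$. If the estimate failed, a bounded sequence at distance one from the kernel would have a subsequence converging uniformly to an element of the kernel.
\end{proof}

\subsection{The model problem}
Let $\cR=(-1,2)\times(0,2)$, with coordinates $(\xi,\eta)$. Given $G=G(\xi,\eta,v)$, we look for $v\in L^\infty(\cR)$ such that
\be{model}
v_{\xi\eta}+G=0,\qquad \int_{-1}^2G\d\xi=0\ \text{ for a.e. }\eta,\qquad \int_0^2G\d\eta=0\ \text{ for a.e. }\xi.
\ee
We call the last two conditions the \emph{row} and the \emph{column} equations. They say that the integrals of $G$ along all characteristics vanish. A step function $V$ on $\cR$ is \emph{regular} if its integrals over rows and columns are positive, and \eqref{model} with $G=Vv$ has only the zero solution.

\begin{definition}\label{def_adm}
We call $G$ \emph{$\epsilon$-admissible} if there is a step function $V$ with the following properties.

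(i) There is a finite partition of $\cR$ into products of measurable sets such that, on each piece, $V$ is constant and
\[
G=\Gamma(v+u_1)+f_1,\qquad \Gamma(v)-Vv\in C_0^\infty(\R),\qquad \Gamma'\ge-\epsilon,
\]
with $\Gamma$ depending only on the piece. Here $f_1\in L^\infty(\cR)$ and $u_1=q(\eta)+u_2(\xi,\eta)$, where $q$, $u_2$ and $\partial_\xi\partial_\eta u_2$ are bounded and $u_2$ has compact support in $\cR$.

(ii) For each $\epsilon'>0$, there is a path of regular step functions, all $\ge-\epsilon$, which joins $V$ to one with values in $[0,\epsilon']$.
\end{definition}

\begin{proposition}\label{pr_red}
Assume that \eqref{model} has no solution for some $\epsilon$-admissible $G$. Then there are $g_0\in C_0^\infty$ and $f\in L^\infty$ such that \eqref{main} has no weak solution and $g'\ge-C_\tau\epsilon$. The constant $C_\tau$ depends only on $\tau$.
\end{proposition}

\begin{proof}
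\emph{Step 1. Thin strips.} Divide $\T$ into $n_0$ equal arcs $E_i$, and put $E=E_1\cup E_3$. Let $Z$ be the union of $\{\alpha\in E\}$, $\{\beta\in E\}$ and all the $E_i\times E_i$. We claim that for $n_0$ large, depending on $\tau$, the following holds. If $0\le U\le\tau$, $U=\tau$ off $Z$, and $(L+U)v=0$, then
\be{thin}
Uv=0,\qquad v=p(\alpha)-p(\beta)\ \text{ with $p=0$ off $E$}.
\ee
Write $v=p(\alpha)-p(\beta)+w$, where $w=-L^{-1}(Uv)$ and $\int_{\T\setminus E}p=0$. Let $v_E\in\ker L$ be generated by $p\one_E$, and put $v'=v-v_E$. Since $\int Uvv_E=0$, we have $\int_ZUv^2=\int_ZUvv'$, so $\|Uv\|_{L^2(Z)}\le\tau\|v'\|_{L^2(Z)}$. The function $(L+\tau)v'=\tau v'-Uv$ vanishes off $Z$. Therefore
\[
\|v'\|_2\le C\|v'\|_{L^2(Z)},\qquad \|w\|_\infty+\|p\|_{L^2(\T\setminus E)}\le C\|v'\|_2 .
\]
The second inequality gives $\|v'\|_{L^2(Z)}\le Cn_0^{-1/2}\|v'\|_2$. Thus $v'=0$ for large $n_0$, which proves the claim.

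\emph{Step 2. Inserting the rectangle.} Identify $E_1\times E_3$ with $\cR$ by an affine change of each variable, oriented so that $L=c_\tau\partial_\xi\partial_\eta$ with $c_\tau>0$. Take the path in Definition~\ref{def_adm} with $\epsilon'=\tau/c_\tau$. For $V$ on this path, let $\hat V$ equal $\tau$ off $Z$, $c_\tau V$ on $\cR$, and zero elsewhere.

By \eqref{orth}, an element of $\ker(L+\hat V)$ solves \eqref{model} with $G=Vv$, so it vanishes on $\cR$. It then satisfies \eqref{thin}, and is therefore a multiple of $\chi=\one_E(\alpha)-\one_E(\beta)$. Conversely, $\hat V\chi=0$. The estimate of Lemma~\ref{lem_apr} is stable under small changes of the potential which keep $\chi$ in the kernel, so it is uniform along the path.

Let $Z_1=E_1\times(\T\setminus E)$; on this set $\chi=1$. Let $\iota>0$ and $0\le\rho_*'\le2$. Suppose that $v$ is a bounded solution of
\[
(L+\hat V)v+\iota\one_{Z_1}\rho_*(v)=F,\qquad F=0\ \text{ off }\cR .
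\]
Testing with $\chi$ gives $\int_{Z_1}\rho_*(v)=0$. Write $v=k\chi+v'$ with $\|v'\|_\infty$ minimal. On $Z_1$, the function $\rho_*(v)$ has mean zero and oscillation at most $4\|v'\|_\infty$. For $\iota<\tau$ small, Lemma~\ref{lem_apr} thus gives $\|v'\|_\infty\le C\|F\|_\infty$, with $C$ independent of $\rho_*$. We use this twice.

First, take $\rho_*(v)=v$ and $F=0$. We see that $L+\hat V+\iota\one_{Z_1}$ is injective along the path. By \eqref{thin}, we can continue from the end of the path to the constant $\tau$ along a segment, keeping injectivity. Injectivity is an open condition by Lemma~\ref{lem_apr}, so we may smooth the resulting path. We get step functions $U_\sigma\ge-2c_\tau\epsilon$, smooth in $\sigma\in\R$, with
\be{unif}
\|v\|_\infty\le C\|(L+U_\sigma)v\|_\infty .
\ee
Here $U_\sigma=\tau$ for $\sigma\ge2$, and $U_\sigma=\hat V+\iota\one_{Z_1}$, with the original $V$, for $\sigma\le1$.

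Second, let $\hat G$ equal $\tau v$ off $Z$, $c_\tau G$ on $\cR$, $\iota\rho_*(v)$ on $Z_1$, and zero elsewhere. Since $G-Vv$ is bounded, a bounded solution of $Lv+\hat G=0$ has $\|v'\|_\infty\le C_1$, with $C_1$ independent of $\rho_*$. Choose $\rho_*$ smooth, zero on $[-C_1,C_1]$, and equal to $v$ for large $|v|$. Then $\rho_*(v)$ does not change sign on $Z_1$, so it vanishes there. By \eqref{orth}, $v$ solves \eqref{model}. Hence $Lv+\hat G=0$ has no bounded solution.

\emph{Step 3. Large amplitudes.} Extend $q$ and $u_2$ by zero, and extend $u_1$ as $q(\beta)-q(\alpha)+u_2$. Outside $\cR$, this function is nonzero only where $\hat G\equiv0$. Take $v+u_1$ as the new unknown. After subdividing $E_1$ and $E_3$ into finitely many measurable sets and renumbering, we have an equation
\be{pw}
Lv+\Gamma_{ij}(v)=f_2\quad\text{on }E_i\times E_j,\qquad f_2\in L^\infty,
\ee
with no bounded solution, and $\Gamma_{ij}(v)-U_1v\in C_0^\infty$. For $T$ large, set
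\[
\Gamma^\sharp_{ij}(v)=\Gamma_{ij}(v)+(U_{\sigma(v)}-U_1)v,\qquad \sigma(v)=T^{-1}\log|v| .
\]
Then $g_{ij}:=\Gamma^\sharp_{ij}-\tau v\in C_0^\infty$ and $(\Gamma_{ij}^\sharp)'\ge-3c_\tau\epsilon$. Let $v\neq0$ be a bounded solution of \eqref{pw} with $\Gamma^\sharp$ in place of $\Gamma$, and let $M=\|v\|_\infty$. Then
\[
|\Gamma^\sharp_{ij}(v)-U_{\sigma(M)}v|\le C+CT^{-1}|v|\log(M/|v|)\le C+CM/T .
\]
By \eqref{unif}, $M\le C+CM/T$. For large $T$ this gives $M\le e^T$. But $\Gamma^\sharp=\Gamma$ on $[-e^T,e^T]$, so the modified equation has no bounded solution either.

\emph{Step 4. Removing the dependence on the point.} The numbers $2^i-2^j$, $i\ne j$, are distinct and nonzero. The functions $g_{ii}$ all coincide, by the construction. Put
\[
g_0(u)=g_{11}(u)+\sum_{i\ne j}g_{ij}\big(u-R(2^i-2^j)\big),\qquad f=f_2+\tau u_0,
\]
where $u_0=R(2^i-2^j)$ on $E_i\times E_j$. Note that $u_0\in\ker L$. For large $R$ the terms of $g_0$ have disjoint supports, so $g'\ge-3c_\tau\epsilon$. If $u$ is a weak solution of \eqref{main}, then $v=u-u_0$ solves $(L+\tau)v=f_2-g_0(u)$. By Lemma~\ref{lem_apr}, $\|v\|_\infty$ is bounded independently of $R$. For large $R$ we then have $g_0(u)=g_{ij}(v)$ on $E_i\times E_j$, contradicting Step~3.
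\end{proof}

\section{The model problem. The linear part}\label{sec_lin}

\subsection{Heuristic arguments}
This subsection is not used in the proofs. On the strip $0<\xi<1$, the solution is close to a traveling wave $P(\xi)$. Put $y=e^P-1$. We will arrange that \eqref{model} reduces, up to errors, to the following system for $y$ and two numbers $\lambda$, $s$:
\[
Ky+w+\lambda(1+y)=\kappa(s)\Theta_s,\qquad \|y\|_2=\delta,\qquad \lambda=\kappa'(s)\Big(\frac\delta2-\int\Theta_sy\Big).
\]
Here $K$ is positive and of order $-2$, and $w$ is a restoring force which acts only where $|y|>1/2$. The function $\kappa$ vanishes for $s\le0$ and increases for $s>0$. The wave $\Theta_s$ has norm one, and its frequency tends to infinity as $s\to0+$.

If $s\le0$, then $\lambda=0$, so $y=0$, which violates the second equation. If $s>0$, the third equation forces $y$ to correlate with $\Theta_s$. The operator $K$ hardly sees $\Theta_s$, so the first two equations give $y\approx\delta\Theta_s$ and $\lambda>0$. This violates the third one.

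\subsection{Two almost resonant squares}
Every solution of \eqref{model} has the form
\be{rep}
v=P(\xi)+z,\qquad z=Q(\eta)-\int_0^\xi\!\!\int_0^\eta G,
\ee
with $P,Q$ bounded; a constant can be moved from one to the other. Let
\[
S_1=(-1,0)\times(0,1),\quad S_2=(1,2)^2,\quad \varphi_1=\cos2\pi(\xi+\eta),\quad\varphi_2=\sin2\pi(\xi+\eta).
\]
The products $\varphi_1^2,\varphi_1\varphi_2,\varphi_2^2$ are linearly independent. We can thus fix a step function $W_2$ on $S_2$ such that $\big(\iint W_2\varphi_i\varphi_j\big)=\operatorname{diag}(-1,1)$. With $\eps>0$ small, we set
\[
G=V_iv\ \text{ on }S_i,\qquad V_1=4\pi^2-\eps,\qquad V_2=4\pi^2+\eps W_2,
\]
and $G=0$ on $(-1,0)\times(1,2)$.

Let $a_0(\eta)$ equal $1$ on $(0.1,0.2)\cup(0.4,0.5)$, $-1$ on $(0.2,0.4)$, and zero elsewhere. Put $A_0=\int_0^\eta a_0$ and $a_2(\eta)=a_0(\eta-1.2)$. Then $\int a_2=\int a_2\sin2\pi\eta=0$, while $\hat a:=\int a_2\cos2\pi\eta\ne0$.

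\begin{lemma}\label{lem_S1}
There is an even Lipschitz function $K_0$ such that the operator
\[
\cT r(\eta)=-\frac{r(\eta)}{V_1}+\int_0^1\Big(K_0(\eta-\eta')+\frac14\sgn(\eta-\eta')\Big)r(\eta')\d\eta'
\]
has the following property. For every solution of \eqref{model}, the constant in \eqref{rep} can be chosen so that $Q=\cT\int_0^2G\d\xi$ on $(0,1)$. Moreover, $\beta_0:=\int a_0\cT a_0>0$ for small $\eps$.
\end{lemma}

\begin{proof}
Let $r=\int_0^2G\d\xi$. The column and the row equations give $\int_0^1v\d\eta=0$ and $V_1\int_{-1}^0v\d\xi=-r$ on $S_1$. In particular, $\int_0^1r=0$. Take Fourier coefficients in $\eta$, with index $l\ne0$. By \eqref{rep}, $v_l(\xi)=Q_le^{iV_1\xi/2\pi l}$, and hence
\[
Q_l=-\frac1{4\pi l}\Big(\cot\frac{V_1}{4\pi l}+i\Big)r_l .
\]
The imaginary part of this multiplier corresponds to $\frac12\int_0^\eta r$, which is the $\sgn$ term. The real part is even, and has the form $-1/V_1+\text{const}\cdot l^{-2}+O(l^{-4})$. This defines $K_0$. As $\eps\to0$, the real part tends to $+\infty$ for $l=\pm1$ and stays uniformly bounded for the other $l$. Since $\hat a\ne0$, we get $\beta_0>0$.
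\end{proof}

We always use this normalization. On the band $\cB=(0,2)\times(0,1)$ we then have
\[
z=\cZ G,\qquad \cZ F:=\cT\int_0^2F\d\xi-\int_0^\xi\!\!\int_0^\eta F .
\]
With $\bar F=\int_0^\xi F\d\xi$,
\be{Zb}
|\cZ F(\xi,\eta)|\le C\big(|\bar F(2,\eta)|+\|\bar F(2,\cdot)\|_1+\|\bar F(\xi,\cdot)\|_1\big).
\ee
The kernel of $\cZ$ minus its transpose is $-\frac12\sgn(\xi-\xi')$. Therefore, for the scalar product of $L^2(\cB)$,
\be{sym}
|\langle F,\cZ F'\rangle-\langle F',\cZ F\rangle|\le\Big\|\int_0^1F\d\eta\Big\|_1\|F'\|_1 .
\ee

We turn to $S_2$. There, the row and the column equations let us rewrite \eqref{rep} as
\be{rep2}
v=P+Q-\int_\xi^2\!\!\int_\eta^2V_2v .
\ee

\begin{lemma}\label{lem_S2}
Let $\eps$ be small and $\beta_2=\hat a^2/\eps$. For a solution of \eqref{model}, put $r(\eta)=\int_0^1G\d\xi$ and $c(\xi)=\int_0^1G\d\eta$, where $\xi,\eta\in(1,2)$. Then $\|v\|_{L^\infty(S_2)}\le C(\|r\|_\infty+\|c\|_\infty)$, and for every $\sigma\in\R$,
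\[
\Big|\int a_2Q-\beta_2\sigma\Big|\le\tfrac12\beta_2|\sigma|+C\big(\|r-\sigma a_2\|_\infty+\|c\|_\infty\big).
\]
\end{lemma}

\begin{proof}
In this proof the $O$ terms are uniform in $\eps$, and all norms are sup norms. The row and the column integrals of $V_2v$ over $S_2$ are $-r$ and $-c$. For $\varphi$ smooth and $1$-periodic in both variables, \eqref{rep2} gives
\be{green}
\iint_{S_2}(v\varphi_{\xi\eta}+V_2v\varphi)=-\int r(\eta)\varphi(1,\eta)\d\eta+O(\|c\|).
\ee
If $V_2$ is replaced by a constant $V\in(0,4\pi^2]$ and $r=c=0$, Fourier series now show that $v=0$ when $V<4\pi^2$, and that $v\in\operatorname{span}(\varphi_1,\varphi_2)$ when $V=4\pi^2$.

The row and the column integrals of \eqref{rep2} express $P+Q$ as a compact operator applied to $v$, plus $O(\|r\|+\|c\|+\eps\|v\|)$. Arguing as in Lemma~\ref{lem_apr} with the potential $4\pi^2$, we get
\[
v=k_1\varphi_1+k_2\varphi_2+v',\qquad \|v'\|=O(\|r\|+\|c\|+\eps|k|).
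\]
Take $\varphi=\varphi_1,\varphi_2$ in \eqref{green}. Up to $O(\|c\|+\eps\|v'\|)$, we find $\eps k_1=\int r\cos2\pi\eta$ and $\eps k_2=-\int r\sin2\pi\eta$. Thus $\eps|k|+\|v'\|=O(\|r\|+\|c\|)$, which proves the first bound. By \eqref{rep2}, $Q=k_1\cos2\pi\eta+k_2\sin2\pi\eta+\text{const}+O(\|r\|+\|c\|)$. Hence
\[
\int a_2Q=\hat a^2\sigma/\eps+O(|\sigma|)+\eps^{-1}O(\|r-\sigma a_2\|+\|c\|).\qedhere
\]
\end{proof}

\section{The model problem. The nonlinearity}\label{sec_def}

We choose $\eps$, $\mu$, $\nu$ and $1/j_0$ small, in this order; $j_0$ is an integer. Set
\[
h_j=2^{-j^2},\qquad b=\nu^2,\qquad \tilde b=h_{j_0}^{100},\qquad s_0=2^{-j_0-2},
\]
\[
\delta=\frac1{100},\qquad\theta=\frac\delta2,\qquad s_*=\frac12\log(1+\delta^2).
\]
The indices $j,k$ run over the integers $\ge j_0$. Constants never depend on $j_0$, and $o(\cdot)$ refers to $j_0\to\infty$.

\subsection{The high-frequency waves}
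Let $h(s)=2^{-(\log_2|s|)^2}$, with $h(0)=0$. This is a smooth function, and $h(2^{-j})=h_j$. Fix $\chi\in C_0^\infty((1/2,2))$ with $\sum_{l\in\mathbb Z}\chi(2^ls)^2=1$ for $s>0$, and let $\chi_j(s)=\chi(2^js)$. Put
\[
e_j(\xi)=\sqrt2\sin(2\pi h_j^{-51}\xi),\quad \Theta_s=\sum_j\chi_j(s)e_j,\quad\kappa=h^{100},\quad\gamma_j=h_j^{-55}\kappa\chi_j .
\]
The $e_j$ are orthonormal on $(0,1)$, have mean zero, and vanish at the endpoints. For $0<s\le4s_0$,
\be{Theta}
\|\Theta_s\|_2=1,\qquad\|\Theta_s\|_\infty\le2,\qquad\|\partial_s\Theta_s\|_\infty\le C/s=o(\kappa'/\kappa).
\ee
Also, $|\gamma_j^{(l)}|\le 2^{C_lj}h_j^{45}$ for each $l$.

\subsection{The strip}
Let $J_j'$ and $J_j''$ be the intervals of length $h_j^3$ with left endpoints $0.6+2^{-j}$ and $0.6+\frac32\,2^{-j}$. Let $\varsigma(\eta)$ be $1$ on the left half and $-1$ on the right half of each of them. For $0<\xi<1$, define
\[
a(\xi,\eta)=\begin{cases}
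b\,a_0(\eta)\big(1+\nu(1-\xi)(\eta-0.3)\big),&0.1<\eta<0.5,\\
b\,e^{1/j}\varsigma(\eta)\big(1+h_j^{52}e_j(\xi)\big),&\eta\in J_j',\\
b\,e^{1/j}\varsigma(\eta),&\eta\in J_j'',
\end{cases}
\]
and let $a=0$ on the rest of $\cB$. The integral of $a$ in $\eta$ over each of these intervals is zero. Put $A=\int_0^\eta a\d\eta$ and $\tilde a=a_\xi+aA$. Then $\int_0^1a\d\eta=\int_0^1\tilde a\d\eta=0$.

Fix $\Exp\in C_0^\infty(\R)$ equal to the exponential function on $[-8,8]$. Fix a smooth nondecreasing $\rho$ with $\rho=0$ on $[-1,1]$ and $\rho(v)=v$ for $|v|\ge2$. Let $B(\eta)=\tilde b\int_1^\eta a_2$. On the strip $0<\xi<1$, set
\[
G=\begin{cases}
b\sgn(a)\Exp\big(v+\log|a/b|\big)-a&\text{where }a\ne0,\\
\mu\rho(v)&\text{on }\Pi_w:=(0,1)\times(0.8,0.9),\\
B'\Exp\big(2v-2\log(1+\xi B)\big)-B'(1+\xi B)^{-2}&\text{for }1<\eta<2,
\end{cases}
\]
and $G=0$ elsewhere on the strip. For $|v|\le3$, the first line is just $a(e^v-1)$.

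\subsection{Sources which excite the waves}
Let $F$ be bounded and supported in $(1,2)\times(0,1)$. Since $b$ is small, the equation $\cS F=\cZ(a\cS F+F)$ has a unique bounded solution. On the strip, $\partial_\xi\cS F=-\int_0^\eta a\cS F$. Define $m_F$ on $(0,1)$ by the first formula below. The others follow by an integration by parts in $\eta$:
\be{mF}
m_F=\int_0^1a\,\cS F\d\eta,\qquad m_F'=\int_0^1\tilde a\,\cS F\d\eta,\qquad\|m_F\|_{H^1}\le C\|F\|_\infty .
\ee
Let
\[
\pi_j=\one_{J_j''}-\one_{J_j'},\qquad\zeta_j=b^{-1}e^{-1/j}\varsigma\pi_j,\qquad\psi_j=-V_1\zeta_j-\pi_j .
\]
These are functions of $\eta$ with mean zero. We regard $\psi_j$ also as a source on $(1,2)\times(0,1)$, and write $z_j=\cS\psi_j$ and $m_j=m_{\psi_j}$.

\begin{lemma}\label{lem_cell}
We have $\|m_j+h_j^{55}e_j\|_{H^1}\le Ch_j^6$, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
On the strip, $a\zeta_j=\pi_j-h_j^{52}e_j\one_{J_j'}$. Hence $\int a\zeta_j\d\eta=-h_j^{55}e_j$ and $\int_0^2(a\zeta_j+\psi_j)\d\xi=-V_1\zeta_j$. For $\xi<1$ it follows that $z_j-\zeta_j=\cZ(a(z_j-\zeta_j))+R_j$, where
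\[
R_j=-V_1\int\big(K_0+\tfrac14\sgn\big)(\eta-\eta')\zeta_j(\eta')\d\eta'-\int_0^\xi\!\!\int_0^\eta a\zeta_j .
\]
On $J_j'\cup J_j''$, we have $R_j=O(h_j^3)$. On the other rows where $a\ne0$, we have $R_j=O(h_j^6)$. Indeed, $\zeta_j$ has mean zero on each of the two intervals, and no such row lies between them. Let $\|\cdot\|_*$ be the integral of $\sup_{0<\xi<1}|\cdot|$ over the rows where $a\neq0$. Then $\|R_j\|_*\le Ch_j^6$, and \eqref{Zb} gives $\|z_j-\zeta_j\|_*\le Ch_j^6$. Finally,
\[
m_j+h_j^{55}e_j=\int a(z_j-\zeta_j)\d\eta,\qquad (m_j+h_j^{55}e_j)'=\int\big(\tilde a(z_j-\zeta_j)+aA\zeta_j\big)\d\eta,
\]
and $A=O(h_j^3)$ on $J_j'\cup J_j''$.
\end{proof}

\subsection{The last square}
Let
\[
\Psi_0=\theta\kappa'\sum_j\chi_j^2-\sum_{j,k}\langle\psi_k,z_j\rangle\gamma_j'\gamma_k\in C_0^\infty(\R).
\]
Choose $\Psi_1\in C^\infty(\R)$ with $\sigma\Psi_1(\sigma)\le0$, $\|\Psi_1'\|_\infty+\|\Psi_1''\|_\infty=o(1)$, and
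\[
\Psi_1=h\ \text{ on }[-4s_0,0],\qquad\Psi_1=0\ \text{ on }[0,2s_0],
\]
\[
|\Psi_1(\sigma)|\ge h_{j_0}^2\ \text{ for }|\sigma|\ge3s_0,\qquad\Psi_1(\sigma)=-h_{j_0}\sigma\ \text{ for }|\sigma|\ge1 .
\]
On $(1,2)\times(0,1)$ we set $G=\cH(\eta,v-s_*)$, with $\cH$ defined as follows. On $\Pi_c:=(1,2)\times(0,0.1)$, let $\cH=10(\Psi_0+\Psi_1)$. Next, $\psi_j$ takes constant values $\psi_{j,i}$, $1\le i\le4$, on the four halves of $J_j'$ and $J_j''$. On the $i$-th of them, let
\[
\cH(\eta,\sigma)=\Gamma_i(\sigma+1/j),\qquad\Gamma_i(\sigma):=\sum_k\psi_{k,i}\gamma_k(\sigma-1/k)\in C_0^\infty(\R).
\]
For all other $\eta$, let $\cH=0$. A term with $k\ne j$ can contribute only if $|\sigma|\ge k^{-2}/2$. Therefore
\be{H}
\cH(\eta,\sigma)=10(\Psi_0+\Psi_1)(\sigma)\one_{(0,0.1)}(\eta)+\sum_j\psi_j(\eta)\gamma_j(\sigma)+O(2^{-1/|\sigma|}),
\ee
and the first two $\sigma$-derivatives of the remainder obey the same bound. Also,
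\be{H2}
|\cH-10\Psi_1\one_{(0,0.1)}|\le h_{j_0}^{44},\qquad|\partial_\sigma\cH|+|\partial_\sigma^2\cH|=o(1).
\ee
This completes the definition of $G$.

\begin{proposition}\label{pr_adm}
The function $G$ is $C\eps$-admissible, with an absolute constant $C$.
\end{proposition}

\begin{proof}
Take $q=1/j$ on $J_j'\cup J_j''$, and $q=0$ elsewhere. Let $u_2$ be the sum of the following terms.

The first is $\log(1+\nu(1-\xi)_+(\eta-0.3))$, cut off smoothly outside $[0,1]\times[0.1,0.5]$ so that it vanishes for $\eta\notin(0.05,0.55)$. The second is $-\log(1+\xi B)$, cut off smoothly in $\xi$ outside $[0,1]$. The others are $\one_{(0,1)}(\xi)\log(1+h_j^{52}e_j)$, each multiplied by a function of $\eta$ which equals one on $J_j'$, vanishes at distance $2^{-j-3}$ from it, and has derivative $O(2^j)$. Their mixed derivatives are $O(2^jh_j)$.

On the blocks where $G$ is linear, the shift by $u_1$ is absorbed in $f_1$. On the other blocks, $G$ has the required form by its definition, with finitely many functions $\Gamma$. Their derivatives are bounded below by $-Cb-o(1)$. Thus Definition~\ref{def_adm}(i) holds with
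\be{V}
V=V_1\one_{S_1}+V_2\one_{S_2}+\mu\one_{\Pi_w}-10h_{j_0}\one_{\Pi_c}.
\ee
Condition (ii) is proved in the appendix.
\end{proof}

\section{Nonexistence. Proof of Theorem~\ref{thm}}\label{sec_non}

\begin{proposition}\label{pr_non}
With $G$ as in section~\ref{sec_def}, problem \eqref{model} has no solution.
\end{proposition}

Theorem~\ref{thm} follows from Propositions~\ref{pr_red}, \ref{pr_adm} and~\ref{pr_non}, by taking $\eps$ small. In the rest of this section we assume that $v$ is a solution and derive a contradiction. All estimates are uniform in $v$. Until the end of the proof of Lemma~\ref{lem_low}, constants are independent of $\mu$ and $\nu$ as well.

\subsection{Rough bounds}
Define $s$ by $s+s_*=-\int_1^2Q$. Let $H=\cH(\eta,v-s_*)$ on $(1,2)\times(0,1)$, so that $c=\int H\d\eta$. Put
\[
d=\|v\|_{L^\infty(S_2)},\qquad D=\|v-s_*-s\|_{L^\infty((1,2)\times(0,0.7))}.
\]
By \eqref{rep2},
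\be{PQ}
|P-s-s_*|+|Q+s+s_*|\le Cd\quad\text{on }(1,2).
\ee
Computing $\iint_{S_2}G$ by rows and by columns, we get
\be{bal}
\Lambda:=\int_0^1\!\!\int_1^2G\d\eta\d\xi=\iint H .
\ee
Since $\Lambda=O(\tilde b)$, \eqref{H2} shows that $\Psi_1(v-s_*)$ has mean $O(h_{j_0}^{44})$ on $\Pi_c$. Its oscillation is $o(D)$. Using also the lower bound for $|\Psi_1|$, we obtain
\be{rough}
\|H\|_\infty\le Ch_{j_0}^{44}+o(D),\qquad|s|\le3s_0+D .
\ee

Let $D_0=\|z\|_{L^\infty(\cB)}+d$, so that $D\le CD_0$. On $\Pi_w$, the mean of $G$ in $\eta$ is $O(b)$ by the column equation, and its oscillation in $\eta$ is $O(\mu D_0)$. Hence $|G|\le C(b+\mu D_0)$ outside $S_1\cup S_2$. Lemmas~\ref{lem_S1} and~\ref{lem_S2} give $D_0\le C(b+\mu D_0)$, so $D_0\le Cb$. In particular, $\rho(v)=O(b/\mu)$ on $\Pi_w$, and $|P|\le2+Cb$ on $(0,1)$. With \eqref{rep}, \eqref{PQ} and \eqref{rough}, this gives $|v|\le3$ on the whole strip. We may therefore replace $\Exp$ by the exponential.

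On $(0,1)$, put
\[
X=e^P,\qquad y=X-1,\qquad Y=\int_0^\xi y,\qquad[Y]=\|Y\|_2+|Y(1)|,
\]
\[
m=\int_0^1a(e^z-1)\d\eta,\qquad w=X^{-1}\int_{0.8}^{0.9}\mu\rho(v)\d\eta .
\]
Since $Y$ is uniformly Lipschitz, $\|Y\|_\infty^2\le C[Y]^{4/3}\le C[Y]$. Also, $|\int\phi y|\le C\|\phi\|_{H^1}[Y]$. If $\rho(v)\ne0$ at a point of $\Pi_w$, then $|P|>0.9$ there, and $\rho(v)$ has the sign of $P$. Thus $G_w:=G\one_{\Pi_w}$ satisfies
\be{wall}
\|G_w\|_1\le C\|w\|_1,\qquad\int wy\ge\tfrac12\|w\|_1 .
\ee

\subsection{The upper half of the strip. The mean square of the wave}
Let $\ell(\xi)=\int_1^2G\d\eta$ and $\tilde P=P+\int_0^\xi\ell$. By \eqref{rep} and the column equation, $\tilde v=v-\log(1+\xi B)$ solves
\[
\tilde v=\tilde P(\xi)+Q(\eta)-\int_0^\xi\!\!\int_1^\eta B'e^{2\tilde v}\quad\text{on }(0,1)\times(1,2).
\]
This Volterra equation has at most one bounded solution. It is given by Liouville's formula \cite{Li}, as one checks by differentiation:
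\[
\tilde v=\tilde P+Q-\log\big(1+N(\xi)M(\eta)\big),\qquad N=\int_0^\xi e^{2\tilde P},\qquad M=\int_1^\eta B'e^{2Q}.
\]
Set $\lambda=M(2)=O(\tilde b)$. Then $\ell=\partial_\xi\log(1+\lambda N)=\lambda X^2+O(\lambda^2)$. Consequently
\be{Lam}
\Lambda=\lambda\big(N(1)+o(1)\big),\qquad 1/C\le N(1)\le C,
\ee
and the column equation on the strip, $X(m+w)+\ell=0$, becomes
\be{col}
m+w+\lambda(1+y)=O(\lambda^2).
\ee
Define $n=N(1)e^{-2(s+s_*)}-1$, and note that $|n|\le C$.

\begin{lemma}\label{lem_up}
We have $d\le C(|\lambda|^{1/2}+\|c\|_\infty)$ and $|\lambda|\le C(\tilde b^2+\tilde b\|c\|_\infty)$. If $\lambda n\le0$, then $|n|\le C\|c\|_\infty/\tilde b$.
\end{lemma}

\begin{proof}
By \eqref{PQ}, $N(1)e^{2Q}=1+n+O(d)$ on $(1,2)$. The function $r$ of Lemma~\ref{lem_S2} is therefore
\[
r=\partial_\eta\big(\log(1+N(1)M)-\log(1+B)\big)=\tilde bna_2+O(\tilde bd+\tilde b^2|n|).
\]
That lemma first gives $d\le C(\tilde b|n|+\|c\|_\infty)$. Next, $e^{2(s+s_*)}\lambda=2\tilde b\int a_2Q+O(\tilde bd^2)$. Taking $\sigma=\tilde bn$ in the lemma, we get
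\[
\big|e^{2(s+s_*)}\lambda/(2\tilde b)-\beta_2\tilde bn\big|\le\tfrac34\beta_2\tilde b|n|+C\|c\|_\infty .
\]
This implies the last two assertions. It also implies $(\tilde bn)^2\le C|\lambda|+C\tilde b|n|\|c\|_\infty$, which gives the first one.
\end{proof}

\subsection{The lower half of the strip. Coercivity}
Extend $y$ by zero, and $Y$ by $Y(1)$, to $1<\xi<2$. On $\cB$,
\be{dec}
G=ay+az+R+G_w+H,\qquad R=a\big(y(e^z-1)+e^z-1-z\big).
\ee
Let $\tilde m=m-m_H$, see \eqref{mF}, and $\mathsf e=\|H\|_\infty^2+\|w\|_1$.

\begin{lemma}\label{lem_low}
(a) For $\eta<0.7$, we have $|z|\le C\big(b|Y(\xi)|+b[Y]+\|H\|_\infty+\|w\|_1\big)$.

(b) If $|\phi|+|\phi_\xi|\le1$, then $\big|\int_0^\xi R\phi\d\xi\big|\le C(b^2\|Y\|_\infty^2+\mathsf e)$.

(c) We have $\|\tilde m\|_{H^1}\le C([Y]+\mathsf e)$ and $\int\tilde my\ge C^{-1}b^2\nu[Y]^2-Cb\,\mathsf e[Y]$.
\end{lemma}

\begin{proof}
(a) We have $\int_0^\xi ay=aY-\int_0^\xi a_\xi Y$ and $|az+R|\le C|a||z|$. By \eqref{Zb}, the stated bound holds with the extra term $Cb\sup_{\eta<0.7}\int_0^1|z|\d\xi$. Integrate it in $\xi$ to absorb that term.

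(b) Let $\|z\|$ be the supremum over $\eta<0.7$. By (a), $\|z\|^2\le C(b^2\|Y\|_\infty^2+\mathsf e)$. For $\xi<1$ and $\eta<0.7$,
\be{zxi}
z_\xi=A-X\int_0^\eta ae^z=-yA+O(b\|z\|).
\ee
Integrate $a\phi(e^z-1)Y'$ by parts. This leaves $\int_0^\xi aA\phi YY'+O(b\|Y\|_\infty\|z\|)$. A second integration by parts shows that the last integral is $O(b^2\|Y\|_\infty^2)$. The rest of $R$ is $O(b\|z\|^2)$.

(c) Put $\tilde z=z-\cS H=\cZ(ay+a\tilde z+R+G_w)$. Using (b) and arguing as in (a), we get $|\tilde z|\le C(b|Y(\xi)|+b[Y]+\mathsf e)$ for $\eta<0.7$. The last three terms therefore contribute $O(b^2[Y]+\mathsf e)$ to $\tilde z$. Since $\int\sup_{\xi<1}(|a-ba_0|+|a_\xi|)\d\eta\le Cb\nu$, we obtain
\be{zt}
\int_0^{0.7}\big|\tilde z-bY(1)\cT a_0+bY(\xi)A_0\big|\d\eta\le C\big(b\nu|Y(\xi)|+b\nu[Y]+\mathsf e\big).
\ee
By \eqref{zxi}, $m'=\int\tilde a(e^z-1)\d\eta-Xm^2/2$. Hence $\tilde m=\int a\tilde z\d\eta$ and $\tilde m'=\int\tilde a\tilde z\d\eta$, up to errors $O(b\|z\|^2)=O(b^3[Y]+b\mathsf e)$. This gives the $H^1$ bound.

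Next, $\tilde a=-b\nu(\eta-0.3)a_0+O(b^2)$, and
\[
\int a_0A_0=0,\qquad-\int(\eta-0.3)a_0A_0=\frac12\int A_0^2=:\beta_1>0 .
\]
From \eqref{zt} and $b=\nu^2$ we get
\begin{align*}
\tilde m(1)&=b^2\beta_0Y(1)+O(b^2\nu[Y]+b\mathsf e),\\
\tilde m'&=-b^2\nu\beta_1Y+O_{L^2}\big(b^2\nu|Y(1)|+b^2\nu^2[Y]+b\mathsf e\big).
\end{align*}
Therefore $\int\tilde my=\tilde m(1)Y(1)-\int\tilde m'Y$ is at least
\[
b^2\big(\beta_0Y(1)^2+\nu\beta_1\|Y\|_2^2-C\nu|Y(1)|[Y]-C\nu^2[Y]^2\big)-Cb\,\mathsf e[Y].
\]
For small $\nu$, this proves (c).
\end{proof}

We now fix $\nu$ so small that, in addition, the factor $Cb[Y]$ in (c) is at most $1/6$. From here on, constants may depend on $\eps,\mu,\nu$. Multiply \eqref{col} by $y$ and integrate. By \eqref{wall} and Lemma~\ref{lem_low}(c), there is $c_0>0$ with
\be{en}
c_0[Y]^2+\tfrac13\|w\|_1+\lambda\|y\|_2^2\le-\int m_Hy+C\big(\|H\|_\infty^4+\lambda^2\big).
\ee
By \eqref{mF}, it follows that
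\be{en2}
[Y]^2+\|w\|_1\le C\big(|\lambda|+\|H\|_\infty^2\big),\qquad\lambda\|y\|_2^2\le C\big(\lambda^2+\|H\|_\infty^2\big).
\ee
Then \eqref{PQ}, Lemma~\ref{lem_up} and Lemma~\ref{lem_low}(a) give $D\le C(|\lambda|^{1/2}+\|H\|_\infty)$. We combine this first with \eqref{rough} and then with \eqref{H2}:
\be{small}
D+\|H\|_\infty\le Ch_{j_0}^{44},\qquad|s|\le4s_0,
\ee
\be{small2}
D+\|H\|_\infty\le C\big(|\lambda|^{1/2}+\|\cH(\cdot,s)\|_\infty\big).
\ee
In particular, $s$, $\lambda$ and $[Y]$ are $o(1)$. Since $N(1)=1+2Y(1)+\|y\|_2^2+O(\lambda)$, we have $\|y\|_2^2=\delta^2+(1+\delta^2)n+o(1)$. So by Lemma~\ref{lem_up}, \emph{if $\|c\|_\infty=o(\tilde b)$, then}
\be{var}
\lambda\ge0\ \Longrightarrow\ \|y\|_2\ge\delta-o(1),\qquad\lambda\le0\ \Longrightarrow\ \|y\|_2\le\delta+o(1).
\ee
We write $h=h(s)$ from now on.

\subsection{The case $s\le0$}
Here $\|\cH(\cdot,s)\|_\infty\le Ch$ and $\|\partial_\sigma\cH(\cdot,s)\|_\infty=o(h^{1/2})$. By Taylor's formula, \eqref{H2} and \eqref{small2},
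\[
\|H-\cH(\cdot,s)\|_\infty=o(h^{1/2}D+D^2)=o(|\lambda|+h).
\]
Thus \eqref{bal} reads $\Lambda=h+o(|\lambda|+h)$. By \eqref{Lam}, $h/C\le\lambda\le Ch$, and so $\|H\|_\infty\le Ch$. Lemma~\ref{lem_up} gives $h\le C(\tilde b^2+\tilde bh)$, hence $\|c\|_\infty\le C\tilde b^2$. By \eqref{var}, $\|y\|_2\ge\delta-o(1)$.

On the other hand, \eqref{en2} gives $Y=0$ if $s=0$, and $\|y\|_2^2\le Ch=o(1)$ if $s<0$. This is a contradiction.

\subsection{The case $s>0$}
We write $O^*(h^l)$ for a quantity bounded by $Cs^{-C}h^l$. Such a quantity is $o(h^{l'})$ for each $l'<l$. If $\gamma_j\not\equiv0$ on $[s/2,2s]$, then $h_j=O^*(h)$; there are boundedly many such $j$. On that interval, $\gamma_j$ and its first two derivatives are $O^*(h^{45})$, while $\Psi_0$ and $\Psi_0'$ are $O^*(h^{90})$.

\begin{lemma}\label{lem_pos}
The quantities $D$, $\|H\|_\infty$ and $[Y]$ are $O^*(h^{44})$. The quantities $\lambda$, $\mathsf e$, $\|c\|_\infty$ and $\|H-\sum_j\gamma_j(s)\psi_j\|_\infty$ are $O^*(h^{88})$. The number $\Lambda_1=-10\iint_{\Pi_c}\Psi_1(v-s_*)$ is nonnegative, and it vanishes if $s\le s_0$.
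\end{lemma}

\begin{proof}
Let $s\le s_0$. By \eqref{small2}, $D+\|H\|_\infty\le C|\lambda|^{1/2}+O^*(h^{45})$. Since $\int\psi_j=0$, Taylor's formula in \eqref{bal} gives $|\lambda|\le O^*(h^{90})+O^*(h^{45})D+o(D^2)$. Hence $\lambda=O^*(h^{90})$ and $D+\|H\|_\infty=O^*(h^{45})$. In particular $D<s/2$, so $\Psi_1(v-s_*)=0$ on $\Pi_c$.

Let $s_0<s\le4s_0$. Then $h_{j_0}=O^*(h)$. Thus $\lambda=O^*(h^{100})$, and $D+\|H\|_\infty=O^*(h^{44})$ by \eqref{small}. Again $D<s/2$, so $\Psi_1(v-s_*)\le0$ on $\Pi_c$. By \eqref{H} and \eqref{bal}, $\Lambda_1=O^*(h^{88})$. The function $-\Psi_1\one_{[0,\infty)}$ is nonnegative and has a bounded second derivative, so its square root is uniformly Lipschitz. Therefore $|\Psi_1(v-s_*)|\le C(\Lambda_1+D^2)=O^*(h^{88})$ on $\Pi_c$.

In both cases, the remaining bounds follow from \eqref{H}, $\int\psi_j=0$ and \eqref{en2}.
\end{proof}

Write $\kappa=\kappa(s)$ and $p=\int\Theta_sy$. By \eqref{mF} and Lemmas~\ref{lem_cell} and~\ref{lem_pos},
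\be{mH}
\|m_H+\kappa\Theta_s\|_{H^1}=O^*(h^{51})=o(\kappa^{1/2}).
\ee
Then \eqref{en} becomes
\be{E}
\tfrac12c_0[Y]^2+\tfrac13\|w\|_1+\lambda\|y\|_2^2\le\kappa p+o(\kappa).
\ee
In particular, $[Y]^2\le C(|\lambda|+\kappa)$, and so $O^*(h^{51})[Y]=o(|\lambda|+\kappa)$.

Next, we test \eqref{col} with $\Theta_s$. The primitive of $\Theta_s$ is $O^*(h^{51})$ and vanishes at both endpoints. By Lemma~\ref{lem_low}(c) and \eqref{mH}, $\int m\Theta_s=-\kappa+o(|\lambda|+\kappa)$. Using \eqref{Theta}, we get $\kappa\le\lambda p+2\|w\|_1+o(|\lambda|+\kappa)$. We eliminate $w$ with \eqref{E}:
\be{P}
\kappa(1-6p)\le\lambda\big(p-6\|y\|_2^2\big)+o(|\lambda|+\kappa).
\ee

It remains to compute \eqref{bal} more precisely. On $(1,2)\times(0,1)$, the argument of $\cH$ is $s+(P-s-s_*)+z$. The middle term does not depend on $\eta$, so it is orthogonal to $\psi_j$. By \eqref{H} and Taylor's formula,
\be{bal2}
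\Lambda+\Lambda_1=\Psi_0(s)+\sum_j\gamma_j'(s)\langle\psi_j,z\rangle+O^*(h^{133}).
\ee
Apply \eqref{sym} with $F=G$ and $F'=az_j+\psi_j$, so that $\cZ F=z$ and $\cZ F'=z_j$. The column integrals of $G$ over $\cB$ are $-\ell$ and $c$, which are $O^*(h^{88})$. We insert \eqref{dec}, and the terms $\langle az,z_j\rangle$ cancel. The $z_j$ are bounded and Lipschitz in $\xi$, uniformly in $j$. By Lemma~\ref{lem_low}(b), $|\langle R+G_w,z_j\rangle|\le C([Y]^{4/3}+\mathsf e)=O^*(h^{58})$. Hence
\[
\langle\psi_j,z\rangle=\int m_jy+\sum_k\gamma_k(s)\langle\psi_k,z_j\rangle+O^*(h^{58}).
\]
In \eqref{bal2}, the resulting double sum cancels the one in $\Psi_0$. By Lemma~\ref{lem_cell},
\[
\Lambda+\Lambda_1=\theta\kappa'-\int\partial_s(\kappa\Theta_s)\,y+O^*(h^{51})[Y]+O^*(h^{103}).
\]
With \eqref{Theta} and \eqref{Lam}, we arrive at
\be{K}
\lambda\big(N(1)+o(1)\big)+\Lambda_1=\kappa'\big(\theta-p+o(1)\big).
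\ee

We show that \eqref{E}, \eqref{P} and \eqref{K} are incompatible.

Assume first that $\tilde b<h^{80}$, which is always the case when $s>s_0$. By Lemmas~\ref{lem_up} and~\ref{lem_pos}, $\lambda=o(\kappa)$. Then \eqref{K} gives $p\le\theta+o(1)$, and \eqref{P} gives $1-6\theta\le o(1)$. This is false.

Assume now that $\tilde b\ge h^{80}$. Then $\Lambda_1=0$ and $\|c\|_\infty=o(\tilde b)$, so \eqref{var} applies.

If $\lambda\le0$, then $\theta-o(1)\le p\le\|y\|_2\le\delta+o(1)$. Now \eqref{P} gives
\[
\kappa(1-6\delta)+|\lambda|(\theta-6\delta^2)\le o(|\lambda|+\kappa).
\]
This is false, since both coefficients on the left are positive.

If $\lambda>0$, then $p\le\theta+o(1)$ and $\|y\|_2\ge\delta-o(1)$. By \eqref{E}, $\lambda\le\kappa(\theta/\delta^2+o(1))$. Now \eqref{P} gives $1-6\theta\le\theta^2/\delta^2+o(1)=1/4+o(1)$, which is false as well.

This completes the proof of Proposition~\ref{pr_non}, and of Theorem~\ref{thm}. \qed

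\section{Remarks}\label{sec_rem}

Enlarging the class of solutions to $L^1$ does not help. If $u\in L^1$ satisfies the weak formulation, then $u_{tt}-u_{xx}+\tau u$ is bounded, and comparing Fourier coefficients shows that $u\in L^2$.

Replacing $g_0(u)$ by $\sigma g_0(u/\sigma)$ and $f$ by $\sigma f$ preserves both conclusions of Theorem~\ref{thm}. So $\|f\|_\infty$, $\|g_0\|_\infty$ and the support of $g_0$ can all be taken as small as we wish.

The force $f$ constructed here has jumps across characteristics, and $g$ is constant on some intervals. We make no claim about continuous forces, real-analytic nonlinearities, or the doubly periodic problem.

\appendix
\section{A path of regular potentials}

We prove that the potential \eqref{V} satisfies Definition~\ref{def_adm}(ii) with $\epsilon=C\eps$. Its negative part on $\Pi_c$ cannot simply be switched off, because a kernel would appear. We compensate for that with the positive eigenvalue built into $W_2$.

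Let $V_0=4\pi^2\one_{S_1\cup S_2}$. Let $\mathcal N$ be the space of solutions of \eqref{model} with $G=V_0v$ such that
\be{norm}
\int_{0.8}^{0.9}v\d\eta=0\quad\text{for a.e. }\xi\in(0,1).
\ee
By the observation after \eqref{green}, an element of $\mathcal N$ belongs to $\operatorname{span}(\varphi_1,\varphi_2)$ on each of $S_1$ and $S_2$. By \eqref{rep}, any such pair of restrictions extends to an element of $\mathcal N$. The extension is unique up to a multiple of $\phi_0=\one_{(1,2)}(\xi)-\one_{(1,2)}(\eta)$. Thus $\mathcal N$ has a basis $\phi_0,\dots,\phi_4$ with the following restrictions:
\[
\begin{array}{c|ccccc}
&\phi_0&\phi_1&\phi_2&\phi_3&\phi_4\\ \hline
S_1&0&\varphi_1&\varphi_2&0&0\\
S_2&0&0&0&\varphi_1&\varphi_2\\
(1,2)\times(0,1)&1&\cos2\pi\eta&\sin2\pi\eta&\cos2\pi\xi&\sin2\pi\xi
\end{array}
\]
Reading the rows in order, we see that the products $\phi_i\phi_j$, $i\le j$, are linearly independent on the union of these three squares. On a fine enough grid, the map $W\mapsto\mathcal M(W)=(\iint W\phi_i\phi_j)$ therefore takes the step functions supported in that union onto all symmetric $5\times5$ matrices.

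Let $W^-=-\one_{S_1}+W_2\one_{S_2}$ and $W^+=-\one_{S_1}-\one_{S_2}$. Then
\[
\mathcal M(W^-)=\operatorname{diag}(0,-\tfrac12,-\tfrac12,-1,1),\qquad\mathcal M(W^+)=\operatorname{diag}(0,-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12).
\]
For $0<\sigma\le\sigma_0$ with $\sigma_0$ small, both matrices $\mathcal M(W^\pm\pm\sigma\one_{\Pi_c})$ have one positive and four negative eigenvalues. The symmetric matrices of this signature form a connected open set. So there is a path from $W^--\sigma_0\one_{\Pi_c}$ to $W^++\sigma_0\one_{\Pi_c}$ along which $\mathcal M$ is invertible. Let $\mathcal W$ be the union of this path and the two segments $W^\pm\pm\sigma\one_{\Pi_c}$, $0<\sigma\le\sigma_0$.

\begin{lemma}
If $\eps$ is small, $0<\mu\le\eps^2$ and $W\in\mathcal W$, then $V=V_0+\eps W+\mu\one_{\Pi_w}$ is regular.
\end{lemma}

\begin{proof}
The row and the column integrals of $V$ are positive for small $\eps$. Suppose that there is a sequence of solutions with $\|v\|_\infty=1$ and $\eps\to0$. On the strip, the column equation is \eqref{norm}. Off the strip, the column integrals of $V$ are bounded below, and so are all the row integrals. The row and the column equations thus show that $P$ and $Q$ in \eqref{rep} are uniformly Lipschitz on each interval of the grid. After passing to a subsequence, $v$ converges uniformly to some $v_\infty\in\mathcal N\setminus\{0\}$, and $W\to W_\infty$.

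For any two solutions $(v,G)$ and $(v',G')$ of \eqref{model}, we have $\iint Gv'=\iint G'v$. Indeed, write \eqref{rep} with the double integral taken from a corner of $\cR$. The kernel of that integral minus its transpose is $\frac12\sgn(\xi-\xi')+\frac12\sgn(\eta-\eta')$, which contributes nothing by the row and the column equations. Hence
\[
\iint\big(W+\mu\eps^{-1}\one_{\Pi_w}\big)v\phi_i=0,\qquad0\le i\le4 .
\]
In the limit, $v_\infty$ lies in the kernel of $\mathcal M(W_\infty)$. This is possible only if, eventually, $W=W^\pm\pm\sigma\one_{\Pi_c}$ with $\sigma\to0+$, and $v_\infty\in\R\phi_0$. But $\phi_0$ vanishes on $S_1\cup S_2\cup\Pi_w$, so the identity with $i=0$ says that $\iint_{\Pi_c}v=0$. Therefore $v_\infty=0$, a contradiction.
\end{proof}

The potential \eqref{V} is of this form, with $W=W^--10\eps^{-1}h_{j_0}\one_{\Pi_c}$. By the lemma, we can join it, through regular potentials $\ge-C\eps$, to
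\[
k\one_{S_1\cup S_2}+\sigma'\one_{\Pi_c}+\mu'\one_{\Pi_w},
\]
where $k=4\pi^2-\eps$ and $\sigma',\mu'>0$ are as small as we wish. Given a small $\epsilon'>0$, these potentials are regular for all $k\in[\epsilon',4\pi^2-\eps]$, once $\sigma'$ and $\mu'$ are small enough. This follows from the same compactness argument: a limit solution vanishes on $S_1\cup S_2$, so it is a multiple of $\phi_0$, and it has mean zero on $\Pi_c$. Decreasing $k$ to $\epsilon'$ completes the path.

\end{document}
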